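# LARGE DEVIATIONS FOR THE MIN POLICY: ARBITRARY NETWORKS AND ARBITRARY DOCUMENT SIZES

Claude

*Autonomous unpublished manuscript*

We study bandwidth sharing networks with Poisson arrivals under the min policy. Delcoigne and de La Fortelle obtained a sample path large deviation principle for ergodic star networks with exponential document sizes. We prove it for every finite network, every load and every size distribution: no density and no moment is required. The rate function is identified. Under the usual load condition, with finite means only, we also prove a large deviation principle for the stationary law. It yields the formula for the tail of a link which these authors left open. The main step shows that any solution of the fluid equations can be approximately enforced by a modified input, at an arbitrarily small extra cost in entropy.

*Key words and phrases.* Large deviations, bandwidth sharing, min policy, processor sharing, general service times, entropy.

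## 1. Introduction.

*The model.* A network consists of a finite set $\mathcal S$ of links, with capacities $C_i>0$, and a finite set $\mathcal R$ of routes. Each route uses a nonempty set of links, and we write $i\in r$ when $r$ uses $i$. Documents arrive on the routes according to independent Poisson processes of rates $\lambda_r>0$. Their sizes are independent, with an arbitrary law $F_r$ on $(0,\infty)$. For $x\in\mathbb R_+^{\mathcal R}$, put

$$X_i(x)=\frac1{C_i}\sum_{r\ni i}x_r,\qquad y_r(x)=\max_{i\in r}X_i(x).$$

Let $Q_r(t)$ be the number of documents on route $r$. Under the min policy, each of them is transferred at speed $1/y_r(Q(t))$.

We consider $Q^n(t)=n^{-1}Q(nt)$, with deterministic initial values $Q^n(0)\to x$. The documents present at time $0$ have independent residual sizes, with law $G_r$ on route $r$. We assume that $G_r$ has no atom, since otherwise a positive fraction of these documents would leave at the same instant. This assumption plays no role when the network starts empty. The laws $F_r$ may have atoms.

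*Previous work.* The min policy was introduced by Fayolle et al. (2001) as a conservative approximation of max–min fairness. Delcoigne and de La Fortelle (2004), cited below as [DF], proved the sample path large deviation principle (LDP) for ergodic star networks with exponential sizes. They also computed the local rate function without ergodicity, and pointed out that some other topologies could be handled. Their formula (2.1), for the stationary tail of a link, was proposed without proof.

Their method requires $Q$ to be a Markov process. So do the general results on discontinuous or vanishing jump rates, such as Dupuis and Ellis (1995), Ignatiouk-Robert (2005) and Agazzi et al. (2022). With general sizes, the state is a measure. In that setting, fluid limits are due to Gromoll, Puha and Williams (2002) and Gromoll and Williams (2009), whose state description we use. Bramson (2010) proved stability, under $2+\delta$ moments, for a class of policies containing the min policy. Stationary large deviations for proportional fairness were studied by Massoulié (2007) and Jonckheere and López (2014), by comparison with reversible networks. Blanchet, Chen and Lam (2014) proved a sample path LDP for infinite server queues with general service times, where customers do not interact. We know of no earlier sample path LDP for $Q^n$ with arbitrary sizes, even for one link.

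*Structure of the paper.* Section 2 evaluates the rate function in simple cases. Section 3 introduces fluid solutions and expresses the rate function as a minimal entropy. Section 4 contains the main step, the selection of a fluid solution by local modifications of the input. The sample path LDP is proved in Section 5, and the stationary regime is treated in Section 6.

*Notation.* We write $|\cdot|$ for the $\ell^1$ norm of a vector, the total mass of a measure and the Lebesgue measure of a set of times. Finite measures carry the weak topology, and $D([0,T],\mathbb R_+^{\mathcal R})$ the Skorokhod topology. Set $\lambda=\sum_r\lambda_r$, $C_-=\min_iC_i$ and $C_+=\max_iC_i$. Then

$$\frac{x_r}{C_+}\le y_r(x),\qquad y_r(x')-y_r(x)\le\frac1{C_-}\sum_s(x'_s-x_s)^+.\tag{1.1}$$

**Definition 1.1.** The set of *free routes* at $x$ is $Z(x)=\{r:y_r(x)=0\}$. Given a path $q$ and times $u\le t$, let

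$$S_r(u,t)=S^q_r(u,t)=\int_u^t\frac{dv}{y_r(q(v))}$$

if $y_r(q)$ does not vanish on $[u,t]$, and $S_r(u,t)=+\infty$ otherwise.

For a star network, $Z(x)$ is the set $\Lambda_2(x)$ of [DF].

*Results.* For a continuous path $q:[0,T]\to\mathbb R_+^{\mathcal R}$ and $\theta\in L^\infty[0,T]$, put $\Theta_r(u,b)=\int_u^T\theta(t)\mathbf 1_{\{S_r(u,t)<b\}}\,dt$. Define

$$J_r(q)=\sup_\theta\Big\{\int_0^T\theta q_r\,dt-q_r(0)\log\int e^{\Theta_r(0,b)}G_r(db)-\lambda_r\int_0^T\!\!\int\big(e^{\Theta_r(u,b)}-1\big)F_r(db)\,du\Big\}.$$

For $Z\subset\mathcal R$, define

$$L_0(Z)=\sup_{\pi\in\mathbb R_+^{\mathcal S}}\Big\{\sum_{r\in Z}\lambda_r\int\big(1-e^{-b\sum_{i\in r}\pi_i}\big)F_r(db)-\sum_i\pi_iC_i\Big\}.$$

The rate function is

$$I_T(q)=\sum_rJ_r(q)+\int_0^TL_0\big(Z(q(t))\big)\,dt\tag{1.2}$$

for continuous $q$, and $I_T(q)=+\infty$ otherwise. The term $J_r(q)$ is the cost for an infinite server queue, working at the prescribed speed $1/y_r(q)$, to follow $q_r$. The term $L_0(Z)$ is the cost per unit time of keeping the work brought to the free routes within the capacities.

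**Theorem 1.2** (Sample path LDP). *For every network, all rates $\lambda_r$, all laws $F_r$ and every $T>0$:*

(i) *the set $\{q:I_T(q)\le R,\ q(0)\in\mathcal C\}$ is compact for the uniform norm, for every $R<\infty$ and every compact $\mathcal C$;*

(ii) *for every closed set $\mathcal F\subset D([0,T],\mathbb R_+^{\mathcal R})$,*
$$\limsup_n\frac1n\log\mathbb P[Q^n\in\mathcal F]\le-\inf\{I_T(q):q\in\mathcal F,\ q(0)=x\};$$

(iii) *for every open set $\mathcal O\subset D([0,T],\mathbb R_+^{\mathcal R})$,*
$$\liminf_n\frac1n\log\mathbb P[Q^n\in\mathcal O]\ge-\inf\{I_T(q):q\in\mathcal O,\ q(0)=x\}.$$

For exponential sizes, the rate function becomes local. Let $I_p(z\|\kappa)=z\log(z/\kappa)-z+\kappa$, and let

$$l(D\|\kappa^+,\kappa^-)=\min\{I_p(z^+\|\kappa^+)+I_p(z^-\|\kappa^-):z^\pm\ge0,\ z^+-z^-=D\}$$

be the $M/M/1$ cost used in [DF].

**Corollary 1.3.** *Suppose that $F_r=G_r$ is exponential with parameter $\mu_r$. Then $I_T(q)=\int_0^TL(q,\dot q)\,dt$ if $q$ is absolutely continuous, and $I_T(q)=+\infty$ otherwise, where*

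$$L(x,D)=\sum_{r\notin Z(x)}l\Big(D_r\Big\|\lambda_r,\frac{\mu_rx_r}{y_r(x)}\Big)+\min_\nu\sum_{r\in Z(x)}\big(\sqrt{\lambda_r}-\sqrt{\mu_r\nu_r}\big)^2.$$

*The minimum is over the vectors $\nu\ge0$ with $\sum_{r\ni i}\nu_r\le C_i$ for all $i$.*

Thus Theorem 1.2 contains Theorem 1.3 and formula (6.6) of [DF].

For the stationary regime, let $\bar b_r$ be the mean of $F_r$ and assume that

$$\rho:=\max_i\frac1{C_i}\sum_{r\ni i}\lambda_r\bar b_r<1.\tag{1.3}$$

This condition cannot be weakened, because link $i$ holds at least as many documents as a processor sharing queue of capacity $C_i$ with the same arrivals. Put

$$V_0(z)=\inf\{I_T(q):T>0,\ q(0)=0,\ q(T)=z\},$$

and let $V$ be the lower semicontinuous envelope of $V_0$.

**Theorem 1.4** (Stationary LDP). *Assume (1.3) and start the network empty. Then $Q(t)$ converges in law to a finite vector $Q(\infty)$, and $n^{-1}Q(\infty)$ satisfies an LDP with good rate function $V$. For every link $i$,*

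$$\lim_n\frac1n\log\mathbb P\Big[\sum_{r\ni i}Q_r(\infty)>n\Big]=-\inf\Big\{I_T(q):T>0,\ q(0)=0,\ \sum_{r\ni i}q_r(T)=1\Big\}.\tag{1.4}$$

For exponential star networks, (1.4) is formula (2.1) of [DF].

The proofs use two features of the min policy. Speeds decrease when documents are added, and a route is insensitive to its nearly empty links as long as it has a loaded one. We make no claim about max–min fairness with general sizes.

## 2. Example.

Take one link of capacity $C$ and one route, that is, an $M/G/1$ processor sharing queue. For $q\equiv0$ we have $\Theta\equiv0$. The cost per unit time of staying near $0$ is therefore

$$\sup_{\pi\ge0}\Big\{\lambda\int(1-e^{-\pi b})F(db)-\pi C\Big\}.$$

Suppose that the mean size is $1$ and that $\lambda>C$. This cost is $(\sqrt\lambda-\sqrt C)^2$ for exponential sizes, and $\lambda-C-C\log(\lambda/C)$ for deterministic sizes. Hence the rate function depends on more than the mean of $F$. If the mean is infinite, the cost is positive for every $\lambda>0$.

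In a general network, suppose that $q_r\equiv0$ while $y_r(q)>0$ on $[0,T]$. Letting $\theta\to-\infty$ gives $J_r(q)=\lambda_rT$. The cost found in [DF] for a jammed route is thus the same for all size distributions.

## 3. Fluid solutions, entropy and the rate function.

### 3.1. Fluid solutions.

Fix an interval $[a,c]$. A *state* $\zeta=(\zeta_r)$ is a family of finite measures on $(0,\infty)$. An *input* $m=(m_r)$ is a family of finite measures on $(a,c]\times(0,\infty)$. A point $(u,b)$ stands for a document of size $b$ arriving at time $u$. The documents of route $r$ are weighted by $\delta_a\otimes\zeta_r+m_r$.

Given a path $q$, the document $(u,b)$ is *present* at $t$ if $u\le t$ and $S_r(u,t)<b$. Its *age* is then $S_r(u,t)$, and its *residual size* is $b-S_r(u,t)$. Let $\zeta_r(t)$ be the measure of residual sizes of the documents present at $t$.

The data $(\zeta,m)$ are *regular* if $\zeta$ has no atom and $m_r(du,db)=f_r(u,b)\lambda_r\,du\,F_r(db)$ for some densities $f_r$.

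**Definition 3.1.** A *fluid solution* with regular data $(\zeta,m)$ is a continuous path $q$ such that $q_r(a)=|\zeta_r|$ and

$$q_r(t)=|\zeta_r(t)|\qquad\text{for all }r\text{ and }t,\tag{3.1}$$

$$\sum_{r\in Z(q(t)),\ r\ni i}\lambda_r\int b\,f_r(t,b)\,F_r(db)\le C_i\qquad\text{for all }i\text{ and a.e. }t.\tag{3.2}$$

We do not assert that the data determine $q$. Since $q_r(t)-m_r\{u\le t\}$ is nonincreasing, $q$ is differentiable almost everywhere.

Each realization of $Q^n$ satisfies (3.1), for the data $(\zeta^n,M^n)$ obtained by giving mass $1/n$ to each document and dividing arrival times by $n$. By a *trajectory* we mean either a fluid solution or such a rescaled evolution of finitely many documents.

A document with $y_r(q(u))=0$ is never present. We regard it as receiving service $b$, and leaving, at time $u$. Any other document is present on an interval $[u,d)$ or $[u,c]$, during which it is served at speed $1/y_r(q)$.

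**Lemma 3.2.** *Along a trajectory, almost every document which leaves has received service $b$. The total service given to the routes through $i$ during a Borel set $B$ of times is at most $C_i|B|$.*

PROOF. Only fluid solutions need an argument. If a document leaves at $d>u$ with service less than $b$, then $d$ ends one of the countably many excursions of $y_r(q)$. The mass leaving at such a time is at most $\lim_{t\uparrow d}q_r(t)=0$.

When $X_i(q)>0$, no route through $i$ is free, and the service rate is $\sum_{r\ni i}q_r/y_r(q)\le C_i$. When $X_i(q)=0$, these routes are empty and (3.2) applies. □

### 3.2. Compactness and comparison.

Let $m^k\to m$, where $m$ has densities as above, and let $q^k$ be paths with $y_r(q^k)\le Y$. Write $S^k=S^{q^k}$. We claim that

$$\lim_{\delta\to0}\limsup_k\ \sup_{t,z}\ m^k_r\{(u,b):u\le t,\ z\le b-S_r^k(u,t)\le z+\delta\}=0.\tag{3.3}$$

Indeed, let $\varepsilon_k\to0$ exceed the Prokhorov distance between $m_r^k$ and $m_r$. Two points $(u,b)$, $(u',b')$ of the set in (3.3) satisfy $|u-u'|\le Y(\delta+|b-b'|)$. Hence, for each $b$, the section of its $\varepsilon_k$-neighborhood has length at most $Y(\delta+2\varepsilon_k)+2\varepsilon_k$. As $m_r\ll du\otimes F_r$, (3.3) follows.

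**Lemma 3.3.** *Let $q^k$ be trajectories whose data converge to regular data $(\zeta,m)$. Along a subsequence, $q^k$ converges uniformly to a fluid solution $q$ with data $(\zeta,m)$, and $\zeta^k(t)\to\zeta(t)$ for every $t$. The contributions to $\zeta^k(t)$ of the initial documents and of the input converge separately.*

PROOF. The paths $q^k$ are uniformly bounded. By (3.3), and because $\zeta$ has no atom,

$$\lim_{\delta\to0}\limsup_k\ \sup_s\ \zeta^k_r(s)((0,\delta])=0.$$

For $s<t$, Lemma 3.2 gives

$$-\zeta_r^k(s)((0,\delta])-\frac{C_+(t-s)}\delta\le q_r^k(t)-q_r^k(s)\le m_r^k\{s<u\le t\}.$$

So the $q^k$ are asymptotically equicontinuous, and a subsequence converges uniformly to a continuous path $q$.

Fix $r$ and $t$. Suppose first that $y_r(q)$ has a last zero $t_0$ in $[a,t]$. The documents which arrived by $t_0$ contribute at most $q^k_r(t_0)\to0$ to $\zeta^k_r(t)$, and nothing to $\zeta_r(t)$. On $(t_0,t]$, $S_r^k(\cdot,t)\to S_r(\cdot,t)$ locally uniformly. The sets $\{u=t_0\}$, $\{u=t\}$ and $\{b=S_r(u,t)\}$ are $m_r$-null. The extended continuous mapping theorem thus gives $\zeta_r^k(t)\to\zeta_r(t)$. If there is no zero, the same argument applies on $(a,t]$. It also applies to the initial documents, since $\zeta_r$ has no atom. This proves (3.1).

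Let $t\in(a,c)$ and $K\in\mathbb N$. By Lemma 3.2 and a passage to the limit,

$$\sum_{r\in Z(q(t)),\ r\ni i}\Big(\int_{\{t<u\le t+\tau\}}(b\wedge K)\,dm_r-Kq_r(t+\tau)\Big)\le C_i\tau.$$

If $q$ is differentiable at $t$, then $q_r(t+\tau)=o(\tau)$ for $r\in Z(q(t))$. Divide by $\tau$, and let $\tau\to0$ and then $K\to\infty$. Lebesgue's differentiation theorem gives (3.2). □

Approximating by finitely many documents, we see that all regular data have a fluid solution. By (3.3), the states of a fluid solution have no atom. Fluid solutions can therefore be restricted to subintervals, and they can be concatenated.

The next proof uses the fact that residual sizes cross $0$ at a speed bounded below. A similar transversality idea is used for differential equations by Bressan (1988).

**Lemma 3.4.** *Let $q,q'$ be fluid solutions with the same initial state and with inputs $m'\le m$. Suppose that, for each $r$, either $m'_r=0$ or $y_r(q')>0$ on $[a,c]$. Then $q'\le q$.*

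PROOF. Let $t_0$ be the largest time such that $q'\le q$ on $[a,t_0]$, and suppose that $t_0<c$. For $t_1>t_0$, put

$$\Delta=\int_{t_0}^{t_1}\sum_r(q'_r-q_r)^+\,dt.$$

If $y_r(q'(t_0))=0$, then $q'_r$ vanishes from $t_0$ on. For the other routes, $y_r(q)$ and $y_r(q')$ are bounded below near $t_0$. By (1.1), there is a constant $A$ such that, for $t_1$ close to $t_0$,

$$S^q_r(u,t)\le S^{q'}_r(u,t)+A\Delta,\qquad u\le t\le t_1.$$

Consider a document which is present for $q'$ and absent for $q$ at some $t\in[t_0,t_1]$. Its residual size for $q'$ is then at most $A\Delta$. This situation therefore lasts at most $A\Delta\sup y_r(q')$ units of time. Moreover, the document either arrived in $(t_0,t_1]$, or had residual size at most $A\Delta+S_r^{q'}(t_0,t_1)$ at $t_0$. So the mass of all such documents tends to $0$ as $t_1\downarrow t_0$.

Integration gives $\Delta\le o(1)\Delta$. Hence $\Delta=0$ for $t_1$ close to $t_0$, which contradicts the definition of $t_0$. □

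### 3.3. Entropy.

Let $\ell(z)=z\log z-z+1$. We shall use the inequalities

$$\theta z\le\ell(z)+e^\theta-1,\qquad \ell(z)-1\le z\log^+z\le\ell(z)+z.\tag{3.4}$$

For an input with densities $f_r$, put

$$h_r(u)=\lambda_r\int\ell(f_r(u,b))F_r(db),\qquad h=\sum_rh_r,\qquad H(m)=\int_a^ch(u)\,du.$$

For other inputs, put $H(m)=\infty$. By (3.4), $|m|\le\int_a^c(h+2\lambda)$. Let $H_0(\zeta)$ be the sum over $r$ of $|\zeta_r|$ times the relative entropy of $\zeta_r/|\zeta_r|$ with respect to $G_r$. Data of finite entropy are regular.

We use Sanov's theorem [Dembo and Zeitouni (1998), Theorem 6.2.10] and its classical version for Poisson random measures [see, e.g., Léonard (2000)], in the following form:

**(S)** *$M^n$ satisfies an LDP with good rate function $H$. The pair $(\zeta^n,M^n)$ satisfies an LDP whose good rate function is $H_0(\zeta)+H(m)$ if $|\zeta_r|=x_r$ for all $r$, and $+\infty$ otherwise.*

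The next lemma bounds the cost of changing arrival times while keeping final ages.

**Lemma 3.5.** *Let $q$ be a fluid solution on $[a,c]$ with $y_r(q)\le Y$. Let $\hat m$ be the restriction of $m_r$ to a set of documents present at $c$. Let $p$ be a continuous path such that almost every document $(u,b)$ of $\hat m$ can be moved to $(u',b)$, where $S^p_r(u',c)=S^q_r(u,c)$. Suppose that the image $\hat m'$ satisfies $\hat m'\{u'\le v\}\le p_r(v)$ for all $v$. Then $\hat m'$ has a density $f'$ with respect to $\lambda_r\,du'\,F_r(db)$, and*

$$\int\log^+f'\,d\hat m'\le\int_a^ch_r+2C_+Y.$$

PROOF. Put $N(v)=\hat m'\{u'\le v\}$. The change of time is a $C^1$ diffeomorphism. On the moved documents,

$$f'(u',b)=f_r(u,b)\,\frac{y_r(q(u))}{y_r(p(u'))}\le f_r(u,b)\,\frac{C_+Y}{N(u')}.$$

Since $N$ is continuous, $\int\log^+(C_+Y/N)\,dN\le\int_0^\infty\log^+(C_+Y/z)\,dz=C_+Y$. By (3.4), $\int\log^+f_r\,d\hat m\le\int_a^c h_r+|\hat m|$. Finally, $|\hat m|\le q_r(c)\le C_+Y$. □

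### 3.4. The rate function.

**Proposition 3.6.** *For every continuous path $q$ on $[0,T]$,*

$$I_T(q)=\inf\{H_0(\zeta)+H(m):q\text{ is a fluid solution with data }(\zeta,m)\}.$$

PROOF. Once $q$ is fixed, (3.1) and (3.2) are linear constraints on the data. Constraint (3.2) involves only the functions $f_r(u,\cdot)$ with $r\in Z(q(u))$, and these do not appear in (3.1). The minimization therefore splits into two parts.

For (3.2), we minimize $\sum_{r\in Z}h_r(u)$ at each time $u$, where $Z=Z(q(u))$. The choice $f=0$ is strictly feasible, so Lagrange duality applies. As $\inf_z\{\ell(z)+sz\}=1-e^{-s}$, the value is $L_0(Z)$. There are finitely many sets $Z$, so no measurability question arises.

For (3.1), fix $r$ and impose $|\zeta_r|=q_r(0)$. The map $\Phi:(\zeta_r,m_r)\mapsto|\zeta_r(\cdot)|$ is linear and bounded from $L^1$ densities to $L^1[0,T]$. The level sets of the entropy are convex, closed and uniformly integrable, hence weakly compact. So the least entropy under the constraint $\Phi=\varphi$ is a convex, lower semicontinuous function of $\varphi\in L^1[0,T]$. Since $\int\theta\Phi\,dt=\int\Theta_r\,d(\delta_0\otimes\zeta_r+m_r)$, its conjugate at $\theta$ is

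$$q_r(0)\log\int e^{\Theta_r(0,b)}G_r(db)+\lambda_r\int_0^T\!\!\int\big(e^{\Theta_r(u,b)}-1\big)F_r(db)\,du.$$

By the Fenchel–Moreau theorem, its value at $q_r$ is $J_r(q)$.

It remains to see that $\Phi=q_r$ a.e. implies equality everywhere. The function $\Phi$ is right continuous on $[0,T)$. If $y_r(q(T))=0$, both sides vanish at $T$. Otherwise $\Phi$ is left continuous at $T$, because $\{b=S_r(u,T)\}$ is a null set. □

PROOF OF COROLLARY 1.3. The expression of $L_0$ follows from Lagrange duality and the identity

$$\frac{\lambda_rs}{\mu_r+s}=\min_{\nu\ge0}\big\{(\sqrt{\lambda_r}-\sqrt{\mu_r\nu})^2+s\nu\big\}.$$

Fix $r$, and put $U=\{t:y_r(q(t))>0\}$ and $\gamma=\mu_r/y_r(q)$. We must show that $J_r(q)=\int_Ul(\dot q_r\|\lambda_r,\gamma q_r)\,dt$, with the value $+\infty$ if $q_r$ is not absolutely continuous.

Take data of finite entropy satisfying (3.1). Given the arrival time, the size has a density. So arrivals and departures occur at integrable rates $z^+$ and $z^-$, and $q_r$ is absolutely continuous with $\dot q_r=z^+-z^-$. If $P_u$ is the law of the sizes arriving at $u$, then $h_r(u)$ equals $I_p(z^+(u)\|\lambda_r)$ plus $z^+(u)$ times the relative entropy of $P_u$.

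A law $P$ with hazard rate $k$ has relative entropy $\int_0^\infty P((s,\infty))\,I_p(k(s)\|\mu_r)\,ds$ with respect to the exponential law. Substitute $s=S_r(u,t)$ and integrate over all documents, the initial ones included. Since $I_p$ is jointly convex and homogeneous, the entropy is at least

$$\int_U\big[I_p(z^+\|\lambda_r)+I_p(z^-\|\gamma q_r)\big]dt\ge\int_Ul(\dot q_r\|\lambda_r,\gamma q_r)\,dt.$$

Conversely, suppose that the last integral is finite, and choose $z^\pm$ optimal on $U$. They are integrable by (3.4), and they vanish a.e. on $U\cap\{q_r=0\}$. Let documents arrive at rate $z^+$ on $U$. Choose their size laws, and that of the initial documents, so that they leave with hazard rate $z^-/q_r$. Beyond the service received by time $T$, keep the hazard rate $\mu_r$ for the sizes. As $z^-\ge-\dot q_r$, no document survives a zero of $q_r$.

On each excursion of $q_r$, both $q_r$ and the mass present solve $\dot\varphi=z^+-(z^-/q_r)\varphi$, with the same initial value. Their difference has nonincreasing modulus, so they coincide. For these data, all the inequalities above are equalities. □

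## 4. Selection of a fluid solution.

Speeds are unbounded on routes whose links are nearly empty. An input close to $m$ is therefore not known to produce a path close to a given solution $q$. The following result replaces the missing continuity.

**Theorem 4.1.** *Let $q$ be a fluid solution on $[0,T]$ with data $(\zeta,m)$ and $H(m)<\infty$. For every $\varepsilon>0$, there is an input $m'$ with $H(m')\le H(m)+\varepsilon$ such that every fluid solution $q'$ with data $(\zeta,m')$ satisfies $\sup|q'-q|<\varepsilon$.*

In this section, $q$, its states $\zeta(t)$ and $\varepsilon\in(0,1)$ are fixed.

**Definition 4.2.** An interval $[a,c]\subset[0,T]$ is *reproducible at cost $\kappa$* if the following holds. For every open neighborhood $O$ of $\zeta(c)$, there is an input $m'$ on $(a,c]$ with $H(m')\le\kappa$ such that every fluid solution $q'$ with data $(\zeta(a),m')$ satisfies

$$\sup_{[a,c]}|q'-q|<\varepsilon,\qquad\zeta'(c)\in O.\tag{4.1}$$

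The cost must not depend on $O$. This is what will allow us to concatenate intervals.

### 4.1. Localization.

Fix a time $t$. Put $Z=Z(q(t))$, and let $\mathcal L$ be the set of links used by the routes of $Z$. These links are empty at time $t$.

**Lemma 4.3.** *There is $\delta>0$ with the following property. Let $t\in[a,c]$, and let $m'$ be a regular input on $(a,c]$, equal to $m$ outside $Z$, with $c-a+|m'|<\delta$. Then every fluid solution $q'$ with data $(\zeta(a),m')$ satisfies $\sup_{[a,c]}|q'-q|<\varepsilon$. Moreover, $\zeta'_r(\cdot)=\zeta_r(\cdot)$ and $y_r(q')>0$ on $[a,c]$ for all $r\notin Z$.*

PROOF. Choose $\eta>0$ with $y_r(q(t))>\eta$ for all $r\notin Z$. Note that $q'_r\le q_r(a)+|m'_r|$. For small $\delta$, we thus have on $[a,c]$

$$y_r(q)>\eta\quad(r\notin Z),\qquad X_i(q)<\eta,\quad X_i(q')<\eta\quad(i\in\mathcal L).$$

Consider an interval $[a,v]$ on which $y_r(q')\ge\eta$ for all $r\notin Z$. For these routes, the maxima defining $y_r(q)$ and $y_r(q')$ are attained outside $\mathcal L$. They do not change if the routes of $Z$ are deleted. Hence the restrictions of $q$ and $q'$ are fluid solutions of the network with routes $\mathcal R\setminus Z$, with the same data. By Lemma 3.4, applied in both directions, they coincide.

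In particular, $y_r(q'(v))=y_r(q(v))>\eta$ for $r\notin Z$, so by continuity we may take $v=c$. Finally, the coordinates of $q$ and $q'$ in $Z$ are uniformly small when $\delta$ is small. □

All inputs built in Sections 4.2 and 4.3 agree with $m$ outside $Z$. Their mass tends to $0$ with the length of the interval, uniformly in $O$. By Lemma 4.3, only the final state of the routes of $Z$ has to be checked.

### 4.2. Emptying and filling the free routes.

**Lemma 4.4.** *Let $\kappa_0=1+4\,\mathrm{card}(\mathcal R)\,C_+/C_-$. For every $t\in[0,T]$, each sufficiently short interval $[a,c]$ having $t$ as an endpoint is reproducible at cost $\kappa_0\int_a^c(\lambda+h)$.*

PROOF. Suppose first that $c=t$. Take $m'_r=0$ for $r\in Z$, so that $H(m')\le\int_a^c(\lambda+h)$. Lemmas 4.3 and 3.4 give $q'\le q$. Hence the routes of $Z$ are empty at $c$, and $\zeta'(c)=\zeta(c)$.

Suppose now that $a=t$. On the routes of $Z$, we shall admit only documents which are needed at time $c$.

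*Step 1: the documents.* Fix $K$. For $r\in Z$, let $\hat m_r$ be the restriction of $m_r$ to the documents present at $c$ with age at most $K$ and residual size at least $1/K$. As $\zeta_r(a)=0$, the measure of their residual sizes increases to $\zeta_r(c)$ when $K\to\infty$. Choose $K$ so that the corresponding state lies in $O$.

Let $g_r(\alpha)$ be the $\hat m_r$-mass of the documents whose age at $c$ is at least $\alpha$. This function is continuous and nonincreasing. Let $\alpha_r^*\le K$ be its first zero. The documents counted by $g_r(S^q_r(v,c))$ are present at $v$, so

$$g_r(S^q_r(v,c))\le q_r(v).\tag{4.2}$$

*Step 2: their arrival times.* Solve backward from $\alpha_r(c)=0$ the system

$$\dot\alpha_r=-\frac1{y_r(p)}\quad(r\in Z),\qquad p_r=\begin{cases}g_r(\alpha_r)\wedge q_r,&r\in Z,\\ q_r,&r\notin Z,\end{cases}$$

freezing $\alpha_r$ when it reaches $\alpha^*_r$. Since $p\le q$, an unfrozen coordinate satisfies $\alpha_r(v)\ge S^q_r(v,c)$. By (4.2), $p_r=g_r(\alpha_r)$. This identity persists at the left end of any interval of existence, where the monotone functions $\alpha_r$ have limits. Thus $p_r>0$ for every unfrozen coordinate, and Peano's theorem continues the solution down to $a$.

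As $q_r(a)=0$, each coordinate freezes at some time $t_r\ge a$, and

$$\int_{t_r}^c\frac{dv}{y_r(p(v))}=\alpha_r^*<\infty.\tag{4.3}$$

Define $m'_r$ by moving each document of $\hat m_r$ to the time at which $\alpha_r$ equals its age. Then $m'_r\{u\le v\}=p_r(v)$. The links of $\mathcal L$ are empty at $a$, so $y_r(q)\le C_-^{-1}\int_a^c(h+2\lambda)$ on $[a,c]$ for $r\in Z$. Lemma 3.5 and (3.4) now give $H(m')\le\kappa_0\int_a^c(\lambda+h)$.

*Step 3: no document leaves early.* Let $q'$ be a fluid solution with data $(\zeta(a),m')$. It equals $p$ outside $Z$. For $r\in Z$, the difference $D_r=p_r-q'_r$ is the mass which has left route $r$. Hence $D=\sum_{r\in Z}D_r$ is continuous and nondecreasing. Suppose that its last zero $t_0$ is less than $c$, and take $v>t_0$ close to $t_0$.

If $t_r\ge v$, then $D_r(v)=0$. Otherwise, put $E_r=[t_0\vee t_r,v]$ and

$$\beta_r=\int_{E_r}\frac{dw}{y_r(p(w))},\qquad B_r=\Big\{w\in E_r:y_r(p(w))\le\frac{2D(v)}{C_-}\Big\}.$$

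Then $|B_r|\le2D(v)\beta_r/C_-$. By (4.3), $\beta_r\to0$ as $v\downarrow t_0$.

On $E_r\setminus B_r$, (1.1) gives $y_r(q')>y_r(p)/2$. A document therefore receives there a service of at most $2\beta_r\le1/(2K)$. Since $q'=p$ up to $t_0$, the documents present at $t_0$ still require a service of at least $1/K$. So do those which arrive later. Each document that has left by $v$ has thus received at least $1/(2K)$ during $B_r$. By Lemma 3.2,

$$D_r(v)\le2KC_+|B_r|\le4K\frac{C_+}{C_-}\,\beta_r\,D(v).$$

Summing over $r$ and letting $v\downarrow t_0$ gives a contradiction.

Therefore $q'=p$. The selected documents have their prescribed ages at $c$, and $\zeta'(c)\in O$. □

### 4.3. Keeping the free routes nearly empty.

**Lemma 4.5.** *For almost every $t$, there are arbitrarily short intervals $[t,c]$ which are reproducible at cost $\int_t^ch+(2+\lambda)\varepsilon(c-t)$.*

PROOF. Almost every $t\in(0,T)$ has the following properties:

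- $q$ is differentiable at $t$, and (3.2) holds at $t$;
- $t$ is a Lebesgue point of each $h_r$, with $h(t)<\infty$;
- there are times $c>t$, arbitrarily close to $t$, with $Z(q(c))=Z(q(t))$.

The last property holds because a subset of $\mathbb R$ has at most countably many points isolated on the right. Fix such a $t$, and let $c$ range over these times.

By dominated convergence, there are $\theta\in(0,1)$ and $K<\infty$ such that $\tilde f_r(b)=\theta f_r(t,b)\mathbf 1_{\{b\le K\}}$ satisfies

$$\sum_{r\in Z}\lambda_r\int\ell(\tilde f_r)\,dF_r\le\sum_{r\in Z}h_r(t)+\varepsilon.$$

On the routes of $Z$, use the density $\tilde f_r$ until time $c-\varepsilon(c-t)$, and $0$ afterwards. For $c$ close to $t$, the entropy obeys the stated bound.

Let $q'$ be any resulting fluid solution. Let $Y$ be the maximum of $X_i(q'(v))$ over $i\in\mathcal L$ and $v\in[t,c]$. A route $r\notin Z$ which uses a link of $\mathcal L$ has $q_r(t)=\dot q_r(t)=0$. For such a route, $q'_r=q_r=o(c-t)$ on $[t,c]$. A document $(u,b)$ on a route of $Z$ can be present at $v$ only if $v-u<bY$. By (3.2) at time $t$, these documents contribute at most $\theta Y$ to $X_i(q'(v))$.

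It follows that $Y\le\theta Y+o(c-t)$. Hence $Y=o(c-t)$, uniformly in $q'$. For $c$ close to $t$, we get $KY<\varepsilon(c-t)$. The routes of $Z$ are then empty at $c$, and $\zeta'(c)=\zeta(c)$. □

### 4.4. Proof of Theorem 4.1.

By Vitali's covering theorem, we can choose finitely many disjoint intervals as in Lemma 4.5 such that the integral of $\lambda+h$ over their complement is at most $\varepsilon$.

The closure of this complement is a finite union of compact intervals. Recall Cousin's lemma: given any positive function $\delta(\cdot)$, a compact interval has a finite partition into intervals, each containing a point $t$ and having length less than $\delta(t)$. Apply it with the lengths allowed by Lemma 4.4, and split each piece at its point $t$.

We obtain a partition $0=t_0<\dots<t_N=T$ into reproducible intervals, with total cost at most

$$H(m)+(2+\lambda)\varepsilon T+\kappa_0\varepsilon.$$

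We now choose the inputs backward in time. Let $O_N$ be the set of all states. Given an open set $O_j\ni\zeta(t_j)$, choose an input on $(t_{j-1},t_j]$ as in Definition 4.2. Then (4.1) remains true for all atomless initial states in some open set $O_{j-1}\ni\zeta(t_{j-1})$. Otherwise, Lemma 3.3 would produce a solution from $\zeta(t_{j-1})$ which violates (4.1).

Let $m'$ be the concatenation of these inputs. By induction on $j$, every fluid solution with data $(\zeta,m')$ has its state in $O_j$ at time $t_j$ and stays within $\varepsilon$ of $q$. As $\varepsilon$ is arbitrary, the theorem follows. □

## 5. Sample path LDP.

PROOF OF THEOREM 1.2. (i) Take a sequence $q^k$ in the given set. By Proposition 3.6, $q^k$ has data of entropy at most $R+1/k$. The initial masses lie in $\mathcal C$, so a subsequence of these data converges to data of entropy at most $R$. Lemma 3.3 and Proposition 3.6 provide a uniform limit point in the set.

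(ii) Let $R$ be smaller than the infimum. Let $\mathcal K$ be the compact level set, at height $R$, of the rate function in (S). There is $\delta>0$ such that $Q^n\notin\mathcal F$ whenever $(\zeta^n,M^n)$ is at distance less than $\delta$ from $\mathcal K$. Otherwise, Lemma 3.3 would give a fluid solution in $\mathcal F$ with data in $\mathcal K$, contrary to Proposition 3.6. The upper bound in (S) now yields $\limsup_n n^{-1}\log\mathbb P[Q^n\in\mathcal F]\le-R$.

(iii) Let $q\in\mathcal O$ be a fluid solution with $q(0)=x$ and data $(\zeta,m)$ of finite entropy. Choose $\varepsilon$ so that the uniform ball of radius $2\varepsilon$ around $q$ lies in $\mathcal O$. Let $m'$ be given by Theorem 4.1. By Lemma 3.3, there is a neighborhood $\mathcal U$ of $(\zeta,m')$ such that every trajectory with data in $\mathcal U$ lies in this ball. By (S),

$$\liminf_n\frac1n\log\mathbb P[Q^n\in\mathcal O]\ge-H_0(\zeta)-H(m')\ge-H_0(\zeta)-H(m)-\varepsilon.$$

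Let $\varepsilon\to0$ and apply Proposition 3.6. □

## 6. LDP in stationary regime.

We now assume (1.3). Since $y_r$ is nondecreasing, adding documents can only increase the residual sizes of the others. This follows by induction over arrivals and departures.

Extend the arrival processes to $\mathbb R$, start the network empty at time $-J$, and let $J\to\infty$. Every departure time increases to a limit. In this section, $Q$ denotes the resulting stationary process. Thus $Q(0)$ has the limit law of the network started empty. Let $N_b(t)$ be the number of documents present at $t$ whose original size exceeds $b$.

### 6.1. Exponential bounds.

**Lemma 6.1.** *There are $c_0,\theta_0>0$ such that $\mathbb P[|Q(0)|>k]\le c_0e^{-\theta_0k}$ for all $k\ge0$. For every $\beta>0$, there is $b$ such that $\mathbb P[N_b(0)>k]\le c_0e^{-\beta k}$ for all $k\ge0$.*

PROOF. We use the time change which turns processor sharing into a branching process [see Grishechkin (1992)]. Consider an auxiliary system, empty at time $0$, in which every document is served at speed $1/W$, where $W=1+\max_iX_i$. By the same induction as above, it dominates the min policy document by document. The clock $\sigma(t)=\int_0^tdv/W$ tends to infinity, because $W$ grows at most linearly. In this clock, documents arrive with intensity $\lambda_rW(\sigma-)\,d\sigma\,F_r(db)$, and each stays for a time equal to its size.

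Let $\tau$ be the first value of $\sigma$ at which $W>K$. Put

$$W_K(\sigma)=W(\sigma)\mathbf 1_{\{\sigma<\tau\}},\qquad \Gamma=\sup_\sigma\mathbb E\,e^{\theta W_K(\sigma)}<\infty.$$

For a set $A$ of pairs $(r,b)$, let $N_A(\sigma)$ count the documents of type in $A$ which arrived by $\tau$ and are present at $\sigma$. For fixed $\sigma$, the compensator of this count is

$$\Lambda_A=\int_0^\sigma k_A(\sigma-s)W_K(s)\,ds,\qquad k_A(s)=\sum_r\lambda_rF_r\{b>s:(r,b)\in A\}.$$

The integral $\rho_A=\int_0^\infty k_A$ is the work per unit time brought by these types.

Let $0<\xi<1$ and $\beta>0$. The exponential supermartingale gives $\mathbb E\exp\{\beta N_A(\sigma)/\xi-(e^{\beta/\xi}-1)\Lambda_A\}\le1$. Hölder's inequality, followed by Jensen's inequality for the kernel $k_A/\rho_A$, then shows that

$$\mathbb E\,e^{\beta N_A(\sigma)}\le\Gamma^{1-\xi}\qquad\text{whenever}\quad\frac\xi{1-\xi}\big(e^{\beta/\xi}-1\big)\rho_A\le\theta.\tag{6.1}$$

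Fix $\xi<1-\rho$. For small $\theta$, (6.1) applies to the documents using link $i$, with $\beta=\theta/C_i$. Hence $\Gamma\le e^\theta\,\mathrm{card}(\mathcal S)\,\Gamma^{1-\xi}$, so $\Gamma$ is bounded independently of $K$. For any given $\beta$, (6.1) also applies to the documents of size greater than $b$, if $b$ is large enough. Let $K\to\infty$ and use Fatou's lemma.

It remains to return to real time, where $dt=W\,d\sigma$ and $\sigma(t)\le t$. The expected fraction of $[0,t]$ during which $N_A>k$ is at most $\sup_\sigma\mathbb E[W(\sigma)\mathbf 1_{\{N_A(\sigma)>k\}}]$. As $t\to\infty$, this bounds the corresponding stationary probability under the min policy. The Cauchy–Schwarz inequality gives both assertions. □

In particular, $Q$ is locally bounded almost surely. A present document is served at speed at most $C_+$, so dominated convergence as $J\to\infty$ shows that $Q$ obeys the min policy.

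### 6.2. Solutions with an infinite past.

A *fluid solution on $(-\infty,0]$* is defined by (3.1) and (3.2), with $a=-\infty$ and no initial documents. Lemma 3.5 and its proof remain valid in this case.

**Lemma 6.2.** *If $q$ is a bounded fluid solution on $(-\infty,0]$ with input $m$, then $V(q(0))\le H(m)$.*

PROOF. Assume that $H(m)<\infty$, and fix $\varepsilon>0$.

*Step 1: $q$ vanishes at $-\infty$.* Put $Y(c)=\sup_{t\le c}\max_iX_i(q(t))$. A document present at $t\le c$ satisfies $t-u<bY(c)$. By (3.4), for $\theta>0$,

$$Y(c)\le\frac{e^\theta-1}\theta\,\rho\,Y(c)+\frac1{\theta C_-}\int_{-\infty}^ch.$$

Taking $\theta$ small shows that $Y(c)\to0$ as $c\to-\infty$. We can therefore fix $c<0$ and $Y_1>|q(c)|/((1-\rho)C_-)$ such that

$$\sum_r\Big(\lambda_r\bar b_rY_1+\int_{-\infty}^ch_r+2C_+Y(c)\Big)\le\varepsilon.\tag{6.2}$$

*Step 2: building the state at time $c$.* Let $\zeta^K$ be the part of $\zeta(c)$ due to documents of age at most $K$. Let $g_r(\alpha)$ be the mass of those among them, on route $r$, whose age is at least $\alpha$. We claim that some fluid solution goes from the empty state to $\zeta^K$ with entropy at most $\varepsilon$. This may take a long time, so we cannot afford to suppress the other arrivals as in Lemma 4.4.

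Put $a=c-KY_1$. For small $\delta>0$, consider the closed convex set of continuous paths $p$ on $[a,c]$ with $p_r\ge\delta$ and $X_i(p)\le Y_1$ for all $r$ and $i$. On this set, define

$$\Psi(p)_r(t)=\delta+g_r(S^p_r(t,c))+\lambda_r\int_a^tF_r\{b:S^p_r(u,t)<b\le S^p_r(u,c)\}\,du.$$

The last term is at most $\lambda_r\bar b_rY_1$. Hence, for small $\delta$,

$$X_i(\Psi(p))\le\frac{\mathrm{card}(\mathcal R)\,\delta+|q(c)|}{C_-}+\rho Y_1\le Y_1,$$

and $\Psi$ maps the set into itself. All speeds lie in $[1/Y_1,C_+/\delta]$. So the last term of $\Psi(p)_r$ is Lipschitz in $t$, with constant $\lambda_r(1+Y_1C_+/\delta)$, and the image of $\Psi$ is equicontinuous. For almost every $u$, neither $S^p_r(u,t)$ nor $S^p_r(u,c)$ is an atom of $F_r$. Dominated convergence then shows that $\Psi$ is continuous. By Schauder's theorem, it has a fixed point $p$.

This path is a fluid solution for the following data on route $r$:

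- an initial mass $\delta$, spread without atoms over sizes greater than $S_r^p(a,c)$;
- arrivals with density $1$ on $\{b\le S^p_r(u,c)\}$;
- the documents making up $\zeta_r^K$, moved as in Lemma 3.5, which is possible since $S_r^p(a,c)\ge K$.

Its final state is $\zeta^K$ plus a mass $\delta$ on each route. The density differs from $1$ only on $\{b>S_r^p(u,c)\}$. This set has measure at most $\lambda_r\bar b_rY_1$ under $\lambda_r\,du\,F_r(db)$. By (3.4), Lemma 3.5 and (6.2), the entropy of the input is at most $\varepsilon$. Now let $\delta\to0$. The compactness of $\{H\le\varepsilon\}$ and Lemma 3.3 prove the claim.

*Step 3: conclusion.* Apply Theorem 4.1 to $q$ on $[c,0]$, and let $m'$ be the resulting input. We have $\zeta^K\to\zeta(c)$ as $K\to\infty$. By Lemma 3.3, for large $K$ any fluid solution with data $(\zeta^K,m')$ ends at a point $z$ with $|z-q(0)|<2\varepsilon$. Concatenate it with the solution of Step 2. Proposition 3.6 gives $V_0(z)\le H(m)+2\varepsilon$. Let $\varepsilon\to0$. □

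### 6.3. Proof of Theorem 1.4.

*Lower bound.* The rescaled state at time $-T$ tends to $0$ in probability, and it is independent of the later input. The proof of Theorem 1.2(iii) therefore applies on $[-T,0]$, with $\zeta=0$. For an open set $O$, it gives

$$\liminf_n\frac1n\log\mathbb P[Q^n(0)\in O]\ge-\inf_OV_0=-\inf_OV.$$

With Lemma 6.1, this shows that $V(z)\ge\theta_0|z|$. Hence $V$ has compact level sets.

*Upper bound.* Let $\mathcal F$ be closed and $0\le R<\inf_{\mathcal F}V$. By Lemma 6.1, we can choose $A$ and sizes $b_1,b_2,\dots$ such that, for all $n$ and $l$,

$$\mathbb P[|Q(0)|>An]\le c_0e^{-(R+1)n},\qquad\mathbb P[N_{b_l}(0)>n/l]\le c_0e^{-(R+l)n}.$$

Let $\Omega_n$ be the event that $|Q^n(-j)|\le A$ and $N_{b_l}(-nj)\le n/l$ for all integers $0\le j\le n$ and $l\ge1$. Then $\mathbb P[\Omega_n^c]\le e^{-Rn}$ for large $n$.

The inputs on successive unit intervals are independent. By (S) and the Dawson–Gärtner theorem [Dembo and Zeitouni (1998), Theorem 4.6.1], the input $M^n$ on $(-\infty,0]$ satisfies an LDP in the product topology, with good rate function $H$. It thus suffices to find $\delta>0$ such that, for large $n$, $Q^n(0)\notin\mathcal F$ on the event

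$$\Omega_n\cap\big\{\operatorname{dist}(M^n,\{H\le R\})<\delta\big\}.$$

Suppose that there is no such $\delta$. Along a sequence $n\to\infty$, we then have realizations in $\Omega_n$ with $Q^n(0)\in\mathcal F$ and $M^n\to m$, where $H(m)\le R$. The mass of $m$ on a unit interval is at most $R+2\lambda$. So there is a constant $Y_0$ such that, for each $J$, we have $y_r(Q^n)\le Y_0$ on $[-J,0]$ for large $n$.

Fix $j$ and $l$, and take an integer $J\ge j+Y_0b_l$. A document present at both $-J$ and $-j$ has size greater than $b_l$. Such documents therefore contribute a mass of at most $1/l$ to the state at $-j$. The rest of this state comes from the input on $(-J,-j]$, which is tight and satisfies (3.3). As $l$ is arbitrary, the states at $-j$ are relatively compact, and their limit points have no atom.

By Lemma 3.3 and a diagonal extraction, $Q^n$ converges locally uniformly to a bounded path $q$, which is a fluid solution on each $[-J,0]$. The bound $1/l$ on the contribution of the initial documents passes to the limit. So every state of $q$ is generated by $m$ alone, and $q$ is a fluid solution on $(-\infty,0]$. Lemma 6.2 gives $V(q(0))\le R$. This is impossible, since $q(0)\in\mathcal F$.

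*Proof of (1.4).* Let $s>0$. Replacing $q(t)$ by $sq(t/s)$ and $f_r(u,b)$ by $f_r(u/s,b)$ preserves the fluid equations and multiplies $H$ by $s$. Hence $V_0$ and $V$ are homogeneous of degree one. It follows that $V$ has the same infimum on $\{\sum_{r\ni i}z_r>1\}$ as on the closure of this set. This infimum equals that of $V_0$ on $\{\sum_{r\ni i}z_r=1\}$. The two bounds of the LDP now give (1.4). □
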